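# Free subgroups of one-relator relative presentations: a short proof by stacking the relator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko proved that adding at least two generators and one relator to a nontrivial torsion-free group gives a group with a nonabelian free subgroup. He also settled the case of one generator and a unimodular relator. We give a short, self-contained proof of these theorems and of his generalisation to free products. We draw the relator as a simple closed curve above a rose, and examine one innermost directed cycle in a planar picture.

## 1. Introduction

Let $F(X)$ be the free group on a finite set $X$. For $w\in G*F(X)$, put
$$\widetilde G=(G*F(X))/\langle\!\langle w\rangle\!\rangle ,$$
and let $\bar w\in F(X)$ be the image of $w$ when $G$ is killed. Write $F_2$ for the free group of rank two, and $BS(1,k)=\langle a,b\mid a^{-1}ba=b^k\rangle$. The main results of Klyachko's paper [K4] are the following.

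**Theorem 1.** *If $G$ is nontrivial and torsion-free and $|X|\ge2$, then $\widetilde G$ contains $F_2$.*

**Theorem 2.** *Let $G$ be torsion-free, $X=\{t\}$ and $\bar w=t$. Then $\widetilde G$ contains $F_2$, except in two cases:*

1. *$w$ is conjugate to $tg$ with $g\in G$, so that $\widetilde G\cong G$, and $G$ contains no $F_2$;*
2. *$G$ is cyclic and $\widetilde G\cong BS(1,2)$.*

We prove both in §§2–4. The remaining theorem of [K4] replaces $F(X)$ by a more general group. It is stated and proved in §5, and we do not need it for Theorems 1 and 2.

### Previous proofs

The paper [K4] deduces its theorems from five substantial results:

- the minimal complexity theorem of Forester and Rourke [FR];
- a separate lemma for relators of complexity one [K2, Lemma 22];
- the Freiheitssatz and amalgam decomposition of [K3];
- Brodskii's theorem that torsion-free one-relator groups are locally indicable [B];
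- the Magnus–Moldavanskii theorem on free subgroups of one-relator groups [Ma, Mo].

The first three rest on the car-motion method. Klyachko introduced it in [K1] to prove that a torsion-free $G$ embeds in $\widetilde G$ when $\bar w=t$. With further machinery he strengthened Theorem 1 to SQ-universality [K5].

Chen [C] reproved the embedding theorem using linear-programming duality. A recent preprint [O] extends it to all groups $G$ using operator algebras and degree theory. These give injectivity of $G\to\widetilde G$, which does not by itself produce free subgroups. I know of no proofs of Theorems 1 and 2 other than those in [K4] and, for Theorem 1, [K5].

### What is new

The contribution is the proof. It assumes none of the results above, nor any embedding theorem. Its only prerequisites are covering spaces, transversality, and the basic theory of free products, amalgams and HNN extensions. There is no car motion and no division of relators by complexity.

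Everything follows from Theorem A below. A *proper power* is an element $v^k$ with $k\ge2$; in particular, $1$ is a proper power. If $\bar w\neq1$, we may conjugate $w$ into *cyclically reduced* form
$$w=z_1g_1z_2g_2\cdots z_\ell g_\ell,\qquad z_i\in X^{\pm1},\quad g_i\in G,\quad i\in\mathbb Z/\ell. \tag{1}$$
This means that $g_i\ne1$ whenever $z_{i+1}=z_i^{-1}$. We call an index $i$ with $z_{i+1}=z_i^{-1}$ a *fold*.

**Theorem A.** *Let $G$ be torsion-free, let $w$ be as in (1), and suppose that $\bar w$ is not a proper power.*

*(a) If $x\in X$ and $x^{\pm1}$ occurs in (1), then $G*F(X\setminus\{x\})$ embeds naturally in $\widetilde G$. In particular, $G$ embeds.*

*(b) Let $i$ be a fold and $z=z_i$. Then $z\notin G$ in $\widetilde G$. Moreover, if $y\in G\setminus\langle g_i\rangle$ and $v=zyz^{-1}$, then $G$ and $vGv^{-1}$ generate their free product in $\widetilde G$.*

Thus the argument also reproves the embedding theorem of [K1] and the non-surjectivity theorem of Cohen and Rourke [CR].

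### Sources of the method

Louder and Wilton [LW] introduced *stackings*, which are embedded lifts of immersed loops in graphs. The induction in Lemma 1 is theirs. Lifting maps to embeddings is also an old topic in topology [Si], and I claim no novelty for the case of a degree-one map of circles.

Pictures with directed arcs go back to Duncan and Howie [DH]. They were combined with stackings by Chen and Lodha [CL] and by González, Mittal and Wood [GMW], for left-orderable coefficient groups. Lemma 2 is a version of Stallings's graph-theoretic lemma [St]; compare [GMW, §2].

We add two observations.

- The *unreduced* path $z_1\cdots z_\ell$ can be stacked, with no order on $G$. Directed faces are then not excluded by the heights, but each one spells a nonzero power of a single nontrivial coefficient.
- A word that we wish to prove nontrivial can be drawn in the same stacking, either above the relator or inside a fold.

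## 2. Two elementary lemmas

**Lemma 1.** *Let $\gamma:\mathbb R/\ell\mathbb Z\to\Gamma$ be a closed edge path in a graph, traversing one edge at unit speed on each interval $[i-1,i]$. Backtracking is allowed. If $[\gamma]\in\pi_1\Gamma$ is not a proper power, then there is a function $h:\mathbb R/\ell\mathbb Z\to\mathbb R$, affine on each $[i-1,i]$, such that $(\gamma,h)$ is injective.*

*Proof.* Replace $\Gamma$ by the image of $\gamma$. It then has at most $\ell$ vertices, and we use downward induction on their number.

There is an epimorphism $\pi_1\Gamma\to\mathbb Z$ sending $[\gamma]$ to some $d\in\{0,1\}$. Indeed, if $\pi_1\Gamma$ has rank one, then $[\gamma]$ generates it. If the rank is larger, we can take $d=0$.

Realise this epimorphism by a map $\varphi:\Gamma\to\mathbb R/\mathbb Z$ that is affine on edges, and lift $\varphi\gamma$ to $f:\mathbb R\to\mathbb R$. Then $f(s+\ell)=f(s)+d$, and
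$$\gamma(s)=\gamma(s')\ \Longrightarrow\ f(s)-f(s')\in\mathbb Z. \tag{2}$$

If $d=1$, put
$$h(s)=f(s)-s/\ell .$$
This function has period $\ell$. If $(\gamma,h)$ takes the same value at $s$ and $s'$, then (2) gives $s-s'\in\ell\mathbb Z$, as required.

If $d=0$, then $\gamma'=(\gamma,f)$ is a closed lift of $\gamma$ to the infinite cyclic cover $\{(p,r)\in\Gamma\times\mathbb R:\varphi(p)=r+\mathbb Z\}$. Its class is not a proper power. It visits more vertices than $\gamma$: otherwise its image would project isomorphically onto $\Gamma$, and this connected infinite cover would have a section.

By induction there is a function $h'$ for $\gamma'$. Rescale it so that $|h'|<1/2$, and put $h=f+h'$. If $(\gamma,h)$ takes the same value at $s$ and $s'$, then by (2) so do $f$ and $h'$. Hence $s=s'$ in $\mathbb R/\ell\mathbb Z$. ∎

**Lemma 2.** *Consider a finite directed graph in the plane with at least one edge; loops and multiple edges are allowed. Let $o$ be a vertex on the boundary of the unbounded face. Suppose that every other vertex has both an incoming and an outgoing edge. Then some simple directed cycle has no vertices or edges inside it.*

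*Proof.* Extend any edge forwards and backwards until a vertex repeats or both ends reach $o$. This produces a simple directed cycle. Choose such a cycle $C$ enclosing the fewest edges. The vertex $o$ is not inside $C$.

Suppose that an edge lies inside $C$. Extend it forwards and backwards until a vertex repeats or both ends reach $C$. In the second case, close up the path along $C$. Either way we obtain a simple directed cycle enclosing fewer edges, a contradiction. So $C$ encloses no edge, and hence no vertex. ∎

## 3. Proof of Theorem A

Assume the hypotheses of Theorem A. Let $R$ be the rose with one petal for each element of $X$. Apply Lemma 1 to the closed path $z_1\cdots z_\ell$ in $R$, **without cancelling any letters**. We obtain a simple closed polygon
$$W\subset R\times\mathbb R .$$
Its $i$th side corresponds to the letter $z_i$. Its $i$th vertex corresponds to the coefficient $g_i$ and has *height* $h(i)$. These $\ell$ heights are distinct. Of two sides over the same petal, one lies strictly above the other, except possibly at an endpoint.

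For example, if $w=t\,a\,t^{-1}b\,t\,c$, the coefficients $a,b,c$ get heights $\frac23,-\frac23,0$. Then $W$ is a zigzag going once around the cylinder $R\times\mathbb R$.

Every nontrivial element of $G*F(X)$ is conjugate to a word
$$u=y_0e_1y_1e_2\cdots y_{k-1}e_k,\qquad e_j\in X^{\pm1},\quad y_j\in G, \tag{3}$$
which is *reduced*: $y_j\ne1$ whenever $0<j<k$ and $e_{j+1}=e_j^{-1}$. For $k=0$ we mean $u=y_0\neq1$.

Any real numbers $\eta_0,\dots,\eta_k$ determine a polygonal path $U\subset R\times\mathbb R$ over $e_1\cdots e_k$ whose vertices have these heights. The path $U$ need not be simple or closed.

**Proposition 3.** *Let $u$ be a reduced word (3). Suppose that $U$ can be chosen so that:*

1. *the interiors of the sides of $U$ miss $W$;*
2. *if $0<j<k$ and $\eta_j=h(i)$, then $y_j\notin\langle g_i\rangle$;*
3. *for some petal $x$ used by $W$, every side of $U$ over $x$ lies between two sides of $W$.*

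*Then $u\ne1$ in $\widetilde G$.*

*Proof.* Suppose that $u\in\langle\!\langle w\rangle\!\rangle$.

**Step 1: the standard picture.** Take a complex $K$ with $\pi_1K=G$. Represent the coefficients by loops in $K$, so that $u$ and $w$ become loops in $K\vee R$. Since $u$ is a product of conjugates of $w^{\pm1}$, there is a map from a sphere with holes to $K\vee R$ with the following boundary values. One boundary circle, the *$u$-circle*, traces $u$. Each of the others, the *$w$-circles*, traces $w$ in one direction or the other. Choose such a map with the fewest holes.

Make the map transverse to the midpoints of the petals, keeping it fixed on the boundary. The preimage of the midpoints consists of disjoint arcs and closed curves; we ignore the closed curves. Exactly one arc ends at the middle of each letter of each boundary circle. The arc ends cut the boundary circles into *corners*. A corner consists of a half-letter, a coefficient and another half-letter. Transversality gives:

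> $(*)$ On a given side of an arc, the half-letters at its two ends run over the same half of the same petal.

No arc joins two copies of $z_i$ with the same index $i$. Such copies would lie on distinct $w$-circles, and by $(*)$ these circles would be mirror images. A curve closely surrounding the two holes and the arc would then map, up to homotopy, to a loop followed by its inverse. We could fill this curve with a disc and so remove two holes.

**Step 2: a directed face.** The two ends of an arc correspond to sides of $W$ or $U$ over the same petal. Unless both ends are on the $u$-circle, these sides have disjoint interiors, by Step 1 and condition 1. *Direct the arc from the lower side to the higher side.* Direct arcs with both ends on the $u$-circle arbitrarily.

Regard the holes as vertices and the arcs as edges of a directed graph. It has an edge, since otherwise $k=0$, there are no $w$-circles, and $y_0=1$ in $G$. By condition 3, every $w$-circle has an outgoing arc at the lowest side of $W$ over $x$, and an incoming arc at the highest.

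Put the point at infinity next to the coefficient $y_0$ of the $u$-circle, and apply Lemma 2 with the $u$-circle as $o$. We obtain a disc $\Delta$ without holes, bounded alternately by corners and by arcs that all point the same way around it. The corner $y_0$ is not on $\partial\Delta$. Since the cycle is simple, at most one corner of $\Delta$ is on the $u$-circle. Composing our map on $\Delta$ with the retraction $K\vee R\to K$ shows:

> $(**)$ The product of the coefficients read around $\partial\Delta$ equals $1$ in $G$.

The cycle is not a loop at the $u$-circle. Otherwise $\Delta$ would have a single corner $y_j$ with $0<j<k$. Then $(*)$ and $(**)$ would give $e_{j+1}=e_j^{-1}$ and $y_j=1$, whereas $u$ is reduced. So $\Delta$ has a corner on a $w$-circle, and all its arcs are directed by height.

**Step 3: reading the face.** Give a corner $g_i$ the height $h(i)$, and a corner $y_j$ the height $\eta_j$. Each arc of $\Delta$ points from a lower side to a higher side. By $(*)$, the corners just before and after the arc correspond to ends of these two sides over the same end of the petal. So the heights of the corners never decrease as we go around $\Delta$. Hence they are all equal. Therefore *all corners of $\Delta$ on $w$-circles have the same index $i$.*

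If $\Delta$ has a corner $y_j$, then $\eta_j=h(i)$, and $(**)$ gives $y_j\in\langle g_i\rangle$. This contradicts condition 2.

Otherwise, by Step 1, every arc of $\Delta$ joins a copy of $z_i$ to a copy of $z_{i+1}$. By $(*)$, the index $i$ is a fold, so $g_i\ne1$. Every arc runs from the lower of the sides $i$ and $i+1$ to the higher. So every corner is crossed from the higher to the lower, and the corners all read $g_i$ or all read $g_i^{-1}$. Now $(**)$ gives $g_i^m=1$ for some $m\ge1$. This is impossible, because $G$ is torsion-free. ∎

**Proof of Theorem A(a).** Let $u$ be a reduced word (3) not involving $x$. Draw $U$ at a constant height above all of $W$. Conditions 1–3 hold trivially, so $u\ne1$ in $\widetilde G$. ∎

**Proof of Theorem A(b).** Sides $i$ and $i+1$ of $W$ lie over the same petal. Read in the direction of $z$, they start at the distinct heights $h(i-1)$ and $h(i+1)$, and meet at height $h(i)$. No other side of $W$ enters the wedge between them. Such a side could not cross them, so it would also end at their common vertex, whereas $W$ is simple.

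Choose $\eta$ strictly between $h(i-1)$ and $h(i+1)$, different from all vertex heights of $W$. Let $\sigma$ be the segment over $z$ from height $\eta$ to height $h(i)$. Its interior lies inside the wedge.

Consider any word
$$u=y_0\,z\,y_1\,z^{-1}\,y_2\,z\cdots y_{k-1}\,z^{\pm1},\qquad k\ge1, \tag{4}$$
in which the exponents alternate, $y_j\notin\langle g_i\rangle$ for odd $j$, and $y_j\ne1$ for even $j>0$. Let $U$ run back and forth along $\sigma$. Thus $\eta_j=h(i)$ for odd $j$ and $\eta_j=\eta$ for even $j$. Conditions 1–3 hold, so $u\ne1$ in $\widetilde G$.

The case $k=1$ says that $z\notin G$. Next, an element of the abstract free product $G*vGv^{-1}$ outside $G$ is conjugate to
$$a_0\,(va_1v^{-1})\,a_2\cdots(va_mv^{-1}),\qquad a_0\in G,\quad a_1,\dots,a_m\in G\setminus\{1\}.$$
Substituting $v=zyz^{-1}$ gives a word (4) whose odd coefficients are $y^{\pm1}$. So this element is nontrivial in $\widetilde G$. Since $G$ embeds by (a), the whole free product embeds. ∎

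## 4. Proofs of Theorems 1 and 2

The cases not covered directly by Theorem A concern ordinary one-relator groups. We include the classical argument for these [Ma, Mo].

**Lemma 4.** *Suppose that $H=\langle a,b\mid r\rangle$ contains no $F_2$. Then $r$ is not a proper power, and $H$ is cyclic or isomorphic to $BS(1,k)$ for some $k\ne0$.*

*Proof.* Clearly $r\ne1$. After a change of basis, given by Euclid's algorithm, $a$ has exponent sum zero in $r$. After conjugation, $r$ is a cyclically reduced word in the elements $b_i=a^{-i}ba^i$, $0\le i\le m$, involving both $b_0$ and $b_m$.

If $m=0$, then $r=b^k$ and $H=\mathbb Z*(\mathbb Z/k)$. So $k=\pm1$, and we are done.

Let $m\ge1$ and $B=\langle b_0,\dots,b_m\mid r\rangle$. Write $r$ as a power of a word in the $b_i$ that is not a proper power, and apply Theorem A(a), with trivial $G$, to that word. It follows that $b_0,\dots,b_{m-1}$ freely generate a subgroup of $B$, and so do $b_1,\dots,b_m$. Hence $H$ is an HNN extension of $B$ with stable letter $a$. Since $H$ contains no $F_2$, we have $m=1$.

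If some $c\in B$ lay outside $\langle b_0\rangle\cup\langle b_1\rangle$, then $a$ and $cac^{-1}$ would freely generate $F_2$, by Britton's lemma. A group is not the union of two proper subgroups, so $B=\langle b_0\rangle$ or $B=\langle b_1\rangle$. Thus $H\cong BS(1,k)$ with $k\neq0$.

Finally, suppose that $r$ is a $p$th power with $p\ge2$. Its root is then a word in the $b_i$, $i\in\mathbb Z$, so the exponent sums of $b_0$ and $b_1$ in $r$ are divisible by $p$. The cyclic group $B$ would then map onto $(\mathbb Z/p)^2$, which is impossible. ∎

**Proof of Theorem 1.** If $\bar w$ is not a proper power, Theorem A(a) shows that $\widetilde G$ contains $G*\mathbb Z$, and hence $F_2$.

If $\bar w$ is a proper power, kill $G$ and all but two elements of $X$. The quotient contains $F_2$ by Lemma 4, and free subgroups lift from quotients. ∎

**Proof of Theorem 2.** Write $w$ as in (1). If $\ell=1$, then $w=tg_1$ and $\widetilde G\cong G$. So either $\widetilde G$ contains $F_2$ or we are in case 1.

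If $\ell>1$, then both $t$ and $t^{-1}$ occur, so there is a fold $i$. If $G\ne\langle g_i\rangle$, then $\widetilde G$ contains $G*G$ by Theorem A(b), and hence contains $F_2$.

Suppose that $G=\langle g_i\rangle$. Then $\widetilde G$ is a two-generator one-relator group. Its abelianisation is $\mathbb Z$ and is generated by the image of $G$. Since $t\notin G$ by Theorem A(b), the group $\widetilde G$ is not abelian. By Lemma 4, it contains $F_2$ or is $BS(1,k)$ with $k\ne0$. The abelianisation of $BS(1,k)$ is $\mathbb Z\oplus\mathbb Z/(k-1)$, which forces $k=2$.

Both cases are true exceptions, the second because $BS(1,2)$ is solvable. ∎

## 5. The generalisation to free products

A group $Q$ has the *strong unique product property* if the following holds. For all finite nonempty $S,J\subseteq Q$ with $|J|\ge2$, the set $SJ$ contains two uniquely decomposable elements $s_1j_1$ and $s_2j_2$ with $j_1\ne j_2$.

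**Theorem 3** ([K4]). *Let $G$ be torsion-free, let $T$ be noncyclic, and let $w\in G*T$ have image $t$ in $T$. Suppose that $\langle t\rangle$ is infinite and normal in $T$, and that $Q=T/\langle t\rangle$ has the strong unique product property. Then $\widetilde G=(G*T)/\langle\!\langle w\rangle\!\rangle$ contains no $F_2$ if and only if $G$ is cyclic, $T$ contains no $F_2$, and $w$ is conjugate to $g\tau$, where $\tau\in T$ and $g$ generates $G$.*

We first recover the Freiheitssatz of [K3] from Theorem A.

**Lemma 5.** *Let $A$ and $B$ be torsion-free. Suppose that $w\in A*B*F(t)$ has exponent sum $\pm1$ in $t$ and is not conjugate into $A*F(t)$. Then $A*F(t)$ meets $\langle\!\langle w\rangle\!\rangle$ trivially.*

*Proof.* After conjugation, $w=u_1b_1\cdots u_mb_m$ with $m\ge1$, $1\ne u_i\in A*F(t)$ and $1\ne b_i\in B$. Define $\theta:A*B*F(t)\to A*B*F(t,s)$ by fixing $A*F(t)$ and sending $b\in B$ to $sbs^{-1}$.

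Take $A*B$ as the coefficient group. Then $\overline{\theta(w)}=t^{\pm1}$, and $s$ occurs in the cyclically reduced form of $\theta(w)$. If $u\in A*F(t)$ lies in $\langle\!\langle w\rangle\!\rangle$, then $u=\theta(u)\in\langle\!\langle\theta(w)\rangle\!\rangle$. Theorem A(a) gives $u=1$. ∎

The remaining deduction follows Klyachko's. In particular, the induction in the last case is that of [K3, Lemma 2].

**Proof of Theorem 3.** If the three conditions hold, then $\widetilde G$ is a quotient of $T$ and so contains no $F_2$.

Conversely, suppose that $\widetilde G$ contains no $F_2$. If $G=1$, then $\widetilde G=Q$. A copy of $F_2$ in $T$ would meet the normal cyclic subgroup $\langle t\rangle$ trivially, and so would embed in $Q$. Thus the three conditions hold.

Now let $G\ne1$. The group $Q$ is nontrivial and has unique products, so it is infinite. Choose representatives $c_q\in T$ for $q\in Q$, and put $G_q=c_q^{-1}Gc_q$. By the Kurosh subgroup theorem, the kernel $N$ of $G*T\to Q$ is the free product of $\langle t\rangle$ and all the $G_q$. For $S\subseteq Q$, let $N_S$ be generated by $t$ and the $G_q$ with $q\in S$. Then $c_q^{-1}N_Sc_q=N_{Sq}$.

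Conjugate $w$ within $N$ so that $w\in N_S$ with $S$ finite and as small as possible. Its exponent sum in $t$ is $1$. Put $w_q=c_q^{-1}wc_q$. The normal closure of $w$ in $G*T$ equals the normal closure of all the $w_q$ in $N$. Lemma 5, followed by conjugation by $c_q$, gives
$$N_{Sq\setminus\{p\}}\ \text{ embeds in }\ H_q:=N_{Sq}/\langle\!\langle w_q\rangle\!\rangle\qquad(q\in Q,\ p\in Sq). \tag{5}$$

*Case $S=\varnothing$.* Here $w=t$, so $\widetilde G=G*Q$ contains $F_2$, a contradiction.

*Case $|S|=1$.* Conjugate $w$ into $G*\langle t\rangle$, where its exponent sum is $\pm1$. By (5), $t$ has infinite order in $H=\langle G,t\mid w\rangle$. Hence $\widetilde G=H*_{\langle t\rangle}T$.

An amalgam contains $F_2$ if the amalgamated subgroup is proper in one factor and has index at least three in the other. Therefore $H=\langle t\rangle$ and $\widetilde G\cong T$. Since $H$ is abelian, the relation $w=1$ puts $t$ in the image of $G$. By Theorem A(b), $w$ has no fold, so it is conjugate to some $gt^{\pm1}$. Then $G=H=\langle g\rangle$, and the three conditions hold.

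*Case $|S|\ge2$.* For finite $J\subseteq Q$, put $L_J=N/\langle\!\langle w_j:j\in J\rangle\!\rangle$. We claim that $N_{Sq\setminus\{p\}}$ embeds in $L_J$ for all $q\in Q$ and $p\in Sq$.

Use induction on $|J|$. If $J\subseteq\{q\}$, the claim follows from (5). Otherwise apply the strong unique product property to $S$ and $J\cup\{q\}$. It gives $j\in J\setminus\{q\}$ and $r\in Sj$ such that $r\notin Sj'$ for every other $j'\in J\cup\{q\}$. Put
$$M=N_{Q\setminus\{r\}}/\langle\!\langle w_{j'}:j'\in J\setminus\{j\}\rangle\!\rangle .$$
Then $L_{J\setminus\{j\}}=M*G_r$. By induction, both $N_{Sj\setminus\{r\}}$ and $N_{Sq\setminus\{p\}}$ embed in $M$. Together with (5), this shows that $L_J$ is the amalgam
$$L_J=M*_{N_{Sj\setminus\{r\}}}H_j .$$
So $M$ embeds in $L_J$, and the claim follows.

Any relation uses only finitely many of the $w_q$. Hence $N_{S\setminus\{p\}}$ embeds in $\widetilde G$ for $p\in S$. This group contains a copy of $G*\mathbb Z$, and so contains $F_2$, a contradiction. ∎
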